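\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)_3}

\title[A short proof for the cubic first moment]{A short proof of the
secondary term in the first moment of primitive cubic Dirichlet
\(L\)-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
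Z. Hong recently showed, under the generalized Riemann hypothesis, that
the smoothed first moment of primitive cubic Dirichlet \(L\)-functions
has a negative secondary term of order \(Q^{5/6}\), up to an error
\(O(Q^{23/28+\eps})\). We give a short proof of this theorem. It also
lowers the error to \(O(Q^{4/5+\eps})\) and works under the Lindel\"of
hypothesis alone. The proof rests on one approximate functional
equation whose test function carries an Euler product. It uses neither
cancellation in M\"obius sums nor the theory of several complex
variables.
\end{abstract}
\maketitle

\section{Introduction}

Fix \(\Phi\in C_c^\infty((0,\infty))\), with Mellin transform
\(\widehat\Phi(s)=\int_0^\infty\Phi(x)x^{s-1}\,dx\). The subject of
this note is the behavior, as \(Q\to\infty\), of
\[
\mathcal M(Q)=\sum_{(q,3)=1}\ \sideset{}{^*}\sum_{\substack{\chi\bmod q\\
\chi^3=\chi_0}}L\left(\frac12,\chi\right)\Phi\left(\frac qQ\right),
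\]
where \(\chi\) runs over the primitive Dirichlet characters modulo
\(q\) of exact order \(3\).

S. Baier and M. P. Young \cite{BY} found the main term of
\(\mathcal M(Q)\) unconditionally, with error \(O(Q^{37/38+\eps})\).
P. Gao and L. Zhao \cite{GZ} reached the exponent \(\frac78\) under the
Lindel\"of hypothesis by means of a double Dirichlet series.
Z. Hong \cite[Theorem 1.1]{Hong} continued that series further under
the generalized Riemann hypothesis (GRH), and so obtained an explicit
negative term of order \(Q^{5/6}\) with error \(O(Q^{23/28+\eps})\).

For cubic Hecke \(L\)-functions over \(\Q(\sqrt{-3})\), M. H. Hamdar
\cite{Hamdar} had earlier found such a term unconditionally, with error
\(O(Q^{4/5+\eps})\), from an approximate functional equation with
lengths \(Q^{3/5}\) and \(Q^{2/5}\). The Dirichlet family has one more
obstacle: its characters come from moduli without rational prime
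divisors, and these divisors have to be sieved out. We show that this
sieve can be made to cost nothing.

We write \(K=\Q(\omega)\) with \(\omega=e^{2\pi i/3}\), and put
\[
r_K=\Res_{s=1}\zeta_K(s)=\frac{\pi}{3\sqrt3},\qquad
\rho_0=\frac{(2\pi)^{5/3}}{8\cdot3^{3/2}\,\Gamma(\frac23)\zeta_K(2)}.
\]
We call \(n\in\Z[\omega]\) primary if \(n\equiv1\pmod3\). The letters
\(p\) and \(\varpi\) denote rational primes and primary primes. Let
\[
\kappa_p=\prod_{\varpi\mid p}\left(1+N(\varpi)^{-1}\right)^{-1}
=\begin{cases}
(1+p^{-1})^{-2},&p\equiv1\pmod3,\\
(1+p^{-2})^{-1},&p\equiv2\pmod3,\\
1,&p=3.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Suppose that the \(L\)-functions of the finite order Hecke characters
of \(K\) satisfy GRH. Then, for each \(\eps>0\),
\begin{equation}\label{eq:main}
\mathcal M(Q)=C_3\widehat\Phi(1)Q
+C_3'\widehat\Phi\left(\tfrac56\right)Q^{5/6}
+O_{\Phi,\eps}\left(Q^{4/5+\eps}\right),
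\end{equation}
where
\begin{align}
C_3={}&\frac{3r_K\zeta(\frac32)}{4\zeta_K(2)}
\prod_{p\ne3}\left(1-\kappa_pp^{-2}
+\bigl(\kappa_p(1+p^{-2})-1\bigr)p^{-3/2}\right),\label{eq:C3}\\
C_3'={}&\rho_0\,\zeta\left(\tfrac32\right)\zeta\left(\tfrac56\right)
\left(1-3^{-5/3}\right)\notag\\
&\times\prod_{p\equiv1\ (3)}
\frac{(1-p^{-5/6})(1+2p^{-1}+p^{-5/6}-2p^{-5/2})}{(1+p^{-1})^2}
\prod_{p\equiv2\ (3)}\frac{1-p^{-5/3}}{1+p^{-2}}.\label{eq:C3prime}
\end{align}
These products are absolutely convergent, and \(C_3'\) is strictly
negative.
\end{theorem}

As \(\frac45<\frac{23}{28}\), this contains \cite[Theorem 1.1]{Hong}.
Remark~\ref{rem:lindelof} shows that the Lindel\"of hypothesis can
replace GRH. The other result of \cite{Hong}, on a second moment of
Hecke \(L\)-functions, is independent and is not treated here.

The idea is as follows. After the sieve, the series
\(\sum_\chi L(\frac12,\chi)q^{-s}\) is formally the value at \(u=0\) of
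\begin{equation}\label{eq:idea}
Z(s,u)=\sum_{\substack{m,d\ge1\\(d,3m)=1}}
\frac{\mu(d)}{m^{1/2}d^{2s}}\,\frac{H(s,md)}{(md)^u}.
\end{equation}
Here \(H(s,r)\) is a Dirichlet series of cubic Gauss sums, with a
possible pole at \(s=\frac56\) and convexity bound
\(r^{1-\Re s+\eps}\). In \cite{BY,GZ,Hong} the auxiliary variable
shifts the argument of the \(L\)-function, which produces \(m^{-u}\) in
place of \((md)^{-u}\). The convexity bound then controls the sum over
\(d\) only for \(\Re s>\frac23\). Hong crosses this line by localizing
\(m\) and \(d\), extracting cancellation from \(\mu(d)\) under GRH,
interpolating between two estimates for the localized sums,
reassembling them, and applying Bochner's tube theorem. M\"obius
cancellation is also used in the quartic sequel \cite{HongQuartic}.

However, only the value at \(u=0\) matters, so we are free to insert
the factor \(d^{-u}\). For \(\Re s>\frac13\), the convexity bound then
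controls the sum over \(d\) whenever it controls the sum over \(m\). On
the other side of the functional equation, the inserted factor becomes
an absolutely convergent Euler product. None of the steps just listed
is needed. We evaluate the sum attached to \(Z(s,u)\) on two vertical
lines in \(u\) and apply Cauchy's formula.

Informally, the term \(d\) of the sieve involves only conductors
\(\ll Q/d^2\), and we give it the lengths \(Q^{3/5}/d\) and
\(Q^{2/5}/d\). An unbalanced approximate functional equation is also
used inside a sieve, for a different family, by A. Shankar,
A. S\"odergren, and N. Templier \cite{SST}. Apart from the factor
\(d^{-u}\), our tools are familiar. The decomposition over \(d\) and
the use of Hecke \(L\)-functions come from \cite{BY}. As in \cite{Young},
we let the kernel vanish at unwanted poles; this spares us from
verifying a cancellation between the principal and dual sums like those
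in \cite{DFL,Hamdar}. The one deep input, shared with
\cite{BY,GZ,Hong}, is the work of S. J. Patterson on cubic Gauss sums.

Section~\ref{sec:prelim} proves two lemmas on twisted sums over the
family. Section~\ref{sec:proof} derives the asymptotic formula, and
Section~\ref{sec:secondary} computes its secondary coefficient.
Throughout, \(0<\eps<\frac1{100}\) is fixed. Implied constants and the
exponent \(A\), which may change from line to line, depend at most on
\(\Phi\) and \(\eps\).

\section{Preliminaries}\label{sec:prelim}

\subsection{Residue symbols}

Let \(\X\) consist of the primitive cubic Dirichlet characters of
conductor prime to \(3\), together with the trivial character. They are
all even, and \(q\) always denotes the conductor of \(\chi\in\X\). For
primary \(n\) and \(m\in\Z\), put \(\chi_n(m)=\leg mn\). By
\cite[Lemma 2.1]{BY}, the map \(n\mapsto\chi_n\) is a bijection from
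the squarefree primary \(n\) without rational prime divisors onto
\(\X\), and \(q=N(n)\). Since \(\chi_{\bar n}=\overline{\chi_n}\), we
have
\begin{equation}\label{eq:rational-symbol}
\chi_l(m)=1\qquad\text{if \(l\in\Z\) is primary and }(l,m)=1.
\end{equation}

\subsection{Gauss sums}

For \(r\in\Z[\omega]\) and primary \(n\), let
\[
g(r,n)=\sum_{x\bmod n}\leg xn e^{2\pi i\Tr(rx/n)}.
\]
We take the following facts from \cite[Section 2.2]{BY}. If
\((a,n)=(n_1,n_2)=1\), then
\begin{equation}\label{eq:twisted}
g(ar,n)=\overline{\leg an}\,g(r,n),\qquad
g(r,n_1n_2)=g(r,n_1)g(rn_1,n_2).
\end{equation}
If \((r,n)=1\), then \(|g(r,n)|\) is \(N(n)^{1/2}\) for squarefree
\(n\) and zero otherwise. If \(n\) corresponds to \(\chi\in\X\), then
\(g(1,n)\) is the usual Gauss sum \(\tau(\chi)\).

Let \(\varpi\nmid t\), \(0\le k\le2\), and \(j\ge1\). Grouping the
terms by their class modulo \(\varpi\) shows that
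\(g(t\varpi^k,\varpi^j)=0\) unless \(j=k+1\), and that
\begin{equation}\label{eq:prime-power}
g(t\varpi,\varpi^2)=N(\varpi)\,\overline{g(t,\varpi)},\qquad
g(t\varpi^2,\varpi^3)=-N(\varpi)^2.
\end{equation}

We also need the identity
\begin{equation}\label{eq:rational-gauss}
g(m,l)=|l|\qquad
(l,m\in\Z\text{ coprime},\ l\text{ primary and squarefree}).
\end{equation}
By \eqref{eq:rational-symbol} and \eqref{eq:twisted}, it suffices to
take \(m=1\) and \(l=\pm p\). The symbol is then a nontrivial character
of \((\Z[\omega]/p)^\times/\mathbb F_p^\times\). The additive character
sums to \(p-1\) over the coset of \(\sqrt{-3}\), where the trace
vanishes, and to \(-1\) over every other coset. Hence
\(g(1,l)=p\leg{\sqrt{-3}}{l}\). This symbol is a cube root of unity
with square \(\chi_l(-3)=1\), so it equals \(1\).

\subsection{Estimating \texorpdfstring{\(L\)}{L}-functions}

For an integer \(r\ge1\), the map \((n)\mapsto\leg rn\), with \(n\)
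primary, is a finite order Hecke character \(\psi_r\) modulo \(9r\). It
is principal exactly when \(r\) is a cube
\cite[Sections 2.1 and 3.2]{BY}. We use two standard consequences of
GRH:
\begin{align}
(s-1)L(s,\psi_r)&\ll r^\eps(1+|s|)^A
&&(\Re s\ge\tfrac12),\label{eq:lindelof}\\
\zeta_K(s)^{-1}&\ll(1+|s|)^A
&&(\Re s\ge\tfrac12+\eps).\label{eq:RH}
\end{align}
For \(\Re s>1\), set
\[
F(s,r)=\sum_{\chi\in\X}\frac{\chi(r)}{q^s}
=\prod_{\substack{p\equiv1\ (3)\\p=\varpi\bar\varpi}}
\left(1+\frac{\chi_\varpi(r)+\chi_{\bar\varpi}(r)}{p^s}\right).
\]
Let \(\theta_p=(1+2p^{-1})^{-1}\) if \(p\equiv1\pmod3\), and
\(\theta_p=1\) otherwise. Then
\begin{equation}\label{eq:theta}
\kappa_p/\theta_p=1-\kappa_pp^{-2}\qquad(p\ne3).
\end{equation}

\begin{lemma}\label{lem:F}
Assume GRH. In \(\Re s\ge\frac12+\eps\), the function \((s-1)F(s,r)\)
is holomorphic and \(\ll r^\eps(1+|s|)^A\). Its value at \(s=1\) is
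\(c_1\prod_{p\mid r}\theta_p\) if \(r\) is a cube and zero otherwise,
where
\[
c_1=\frac{3r_K}{4\zeta_K(2)}\prod_{p\ne3}\frac{\kappa_p}{\theta_p}.
\]
\end{lemma}

\begin{proof}
The quotient \(F(s,r)/L(s,\psi_r)\) is an Euler product whose factors
are polynomials in \(p^{-s}\) of the form \(1+O(p^{-2\Re s})\),
uniformly in \(r\). With \eqref{eq:lindelof}, this proves everything
except the residue for cubes. If \(r\) is a cube, then \(F(s,r)\) is
the product of \(1+2p^{-s}\) over the primes \(p\equiv1\pmod3\) not
dividing \(r\), so we may take \(r=1\). The quotient of \(F(s,1)\) by
\[
\prod_\varpi\left(1+N(\varpi)^{-s}\right)
=\frac{\zeta_K(s)}{(1+3^{-s})\zeta_K(2s)}
\]
converges absolutely near \(s=1\), and its local factors at \(s=1\) are
\(\kappa_p/\theta_p\).
\end{proof}

\subsection{Dirichlet series associated with Gauss sums}

For \(0\ne t\in\Z[\omega]\), squarefree primary \(b\), and \(\Re s>1\),
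let
\[
D_b(s,t)=\sum_{\substack{n\ {\rm primary}\\(n,b)=1}}
\frac{g(t,n)}{N(n)^{s+1/2}}.
\]
We quote two unconditional facts about the unrestricted series \(D_1\).
They come from Patterson's work \cite{Patterson}; see also
\cite[Section 4]{HBP}. We use them in the form given in
\cite[(6.8), (6.10), (6.13), and Lemma 6.3]{DDFDS}, where \(D_1(s,t)\)
is written \(\psi(t,s+\frac12)\).

The first is the convexity bound. The function
\((s-\frac56)\zeta_K(3s-\frac12)D_1(s,t)\) is holomorphic in
\(\Re s>\frac13\), and for \(\frac13<\Re s\le1+\eps\) it satisfies
\begin{equation}\label{eq:convexity}
\left(s-\tfrac56\right)\zeta_K\left(3s-\tfrac12\right)D_1(s,t)
\ll N(t)^{(1+\eps-\Re s)/2}(1+|s|)^A.
\end{equation}
(In \cite{DDFDS} the Euler factor of \(\zeta_K\) at \(3\) is omitted,
which makes no difference in this range.) The second is the value of
\(\rho(t)=\Res_{s=5/6}D_1(s,t)\). For primary cubefree \(a\) and
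\(\nu\in\{0,1,2\}\),
\begin{equation}\label{eq:patterson}
\rho(\pm3^\nu a)=
\begin{cases}
\rho_0\,3^{-\nu/3}\,\overline{g(3^\nu,a)}\,N(a)^{-2/3},&\nu=0,1,\\
0,&\nu=2.
\end{cases}
\end{equation}

For an integer \(r\ge1\), define \(H(s,r)=D_b(s,r)\), where \(b\) is
the product of the primary primes dividing \(r\). Only squarefree \(n\)
contribute to this series. Write \(n=ln_0\), where \(l\in\Z\) is
primary and \(n_0\) corresponds to \(\chi\in\X\). By \eqref{eq:twisted}
and \eqref{eq:rational-gauss},
\(g(r,n)=|l|\,\overline\chi(rl)\tau(\chi)\). Summing over \(l\) gives
\begin{equation}\label{eq:H}
H(s,r)=\sum_{\chi\in\X}\frac{\tau(\chi)\overline\chi(r)}{q^{s+1/2}}
\prod_{p\nmid3r}\left(1+\frac{\overline\chi(p)}{p^{2s}}\right)
\qquad(\Re s>1).
\end{equation}

The next lemma is a version of \cite[Lemmas 2.1 and 2.2]{Hong}. Its
proof is the usual removal of coprimality conditions, as in
\cite{HBP}, \cite[Section 6]{DDFDS}, and \cite[Section 4.3]{Hong}.

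\begin{lemma}\label{lem:H}
Assume GRH. In \(\Re s\ge\frac13+\eps\), the function
\((s-\frac56)H(s,r)\) is holomorphic and \(\ll r^{2/3+\eps}(1+|s|)^A\).
Its value at \(s=\frac56\) is \(\rho_0h(r)\), where \(h\) is
multiplicative and
\[
h(p^{3k+1})=\kappa_pp^{-1/3},\qquad h(p^{3k+2})=0,\qquad
h(p^{3k+3})=\kappa_p\qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
By absolute convergence we may suppose that \(\Re s\le1+\eps\). Let
\(t=\pm3^\nu a\) be as in \eqref{eq:patterson}, and let \(b\) have
\(j\) prime factors. We show by induction on \(j\) that
\((s-\frac56)D_b(s,t)\) is holomorphic, and that
\begin{equation}\label{eq:induction}
\begin{gathered}
\left|\left(s-\tfrac56\right)D_b(s,t)\right|
\le C\,4^jN(t)^{1/3}(1+|s|)^A,\\
\Res_{s=5/6}D_b(s,t)=\rho(t)\prod_{\varpi\mid b}
\left(1+N(\varpi)^{-1}\right)^{-1},
\end{gathered}
\end{equation}
with \(C\) and \(A\) depending only on \(\eps\). The case \(j=0\)
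follows from \eqref{eq:convexity} and \eqref{eq:RH}.

For the inductive step, let \(\varpi\nmid bt\). Put \(P=N(\varpi)\) and
\(\xi=g(t,\varpi)P^{-1/2}\), so that \(P\ge4\) and \(|\xi|=1\). Write
\(x_k=D_{b\varpi}(s,t\varpi^k)\) and \(y_k=D_b(s,t\varpi^k)\). By
\eqref{eq:twisted}, \(x_k\) depends only on \(k\) modulo \(3\). Sorting
the moduli by their power of \(\varpi\), and using \eqref{eq:twisted}
and \eqref{eq:prime-power}, we get
\[
y_0=x_0+\xi P^{-s}x_1,\qquad
y_1=x_1+\bar\xi P^{1/2-2s}x_0,\qquad y_2=\Delta x_2,
\]
where \(\Delta=1-P^{1/2-3s}\). Therefore
\begin{equation}\label{eq:solve}
\Delta x_0=y_0-\xi P^{-s}y_1,\qquad
\Delta x_1=y_1-\bar\xi P^{1/2-2s}y_0,\qquad\Delta x_2=y_2.
\end{equation}
For \(\Re s\ge\frac13\) we have \(|\Delta|\ge\frac12\), and bounds
\(|y_k|\le YP^{k/3}\) for \(k=0,1,2\) imply \(|x_k|\le4YP^{k/3}\).
This carries over the holomorphy and the bound. Next,
\eqref{eq:patterson} and \eqref{eq:twisted} give
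\(\rho(t\varpi)=\bar\xi P^{-1/6}\rho(t)\) and \(\rho(t\varpi^2)=0\).
The residues of \eqref{eq:solve} at \(s=\frac56\) thus read
\((1-P^{-2})\Res x_k=(1-P^{-1})\Res y_k\) for \(k=0,1,2\). This
completes the induction.

Finally, \(H(s,r)=D_b(s,t)\), where \(t\) is the cubefree part of \(r\)
and \(b=\prod_{\varpi\mid r}\varpi\). Here
\(4^jN(t)^{1/3}\ll r^{2/3+\eps}\), and
\(\rho(t)=\rho_0\mu^2(t)t^{-1/3}\) by \eqref{eq:patterson} and
\eqref{eq:rational-gauss}. So \eqref{eq:induction} gives the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Initial treatment}

We assume GRH in this section. For \(\chi\in\X\), the functional
equation can be written as
\begin{equation}\label{eq:FE}
\frac{\tau(\chi)}{q^{1/2}}L\left(\tfrac12+u,\overline\chi\right)
=\gamma(u)q^{-u}L\left(\tfrac12-u,\chi\right),\qquad
\gamma(u)=\pi^u\,\frac{\Gamma(\frac14-\frac u2)}{\Gamma(\frac14+\frac u2)}.
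\end{equation}
The function \(\gamma\) is holomorphic and \(\ll(1+|u|)^A\) in
\(-1\le\Re u\le\frac13\), and \(\gamma(0)=1\).

Put \(E_3=1\) and, for \(p\ne3\),
\begin{equation}\label{eq:Ep}
E_p(x)=E_p(x;s,u)=1+xp^{-2s}\left(1-p^{-u}\right)\left(1-xp^{-1/2-u}\right).
\end{equation}
For \(\Re s=3\) and \(-1\le\Re u\le2\), define
\begin{align}
Z(s,u)&=\sum_{\chi\in\X}\frac{\tau(\chi)}{q^{s+1/2}}\,
L\left(\tfrac12+u,\overline\chi\right)
\prod_pE_p\bigl(\overline\chi(p)\bigr),\label{eq:Z}\\
S(u)&=\frac1{2\pi i}\int_{(3)}Z(s,u)\widehat\Phi(s)Q^s\,ds.\label{eq:S}
\end{align}
We shall see that \eqref{eq:Z} agrees with \eqref{eq:idea} when
\(\Re u>\frac12\).

The product in \eqref{eq:Z} converges absolutely and uniformly, and the
convexity bound gives
\((1-2u)L(\frac12+u,\overline\chi)\ll q^{3/2}(1+|u|)^A\). The factor
\(1-2u\) is needed only for the trivial character. Hence
\((1-2u)S(u)\) is holomorphic and \(\ll Q^3(1+|u|)^A\) in the strip.
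At \(u=0\) every \(E_p\) equals \(1\), so \eqref{eq:FE} and Mellin
inversion give
\begin{equation}\label{eq:S0}
S(0)=\sum_{\chi\in\X}L\left(\tfrac12,\chi\right)
\Phi\left(\frac qQ\right)=\mathcal M(Q)
\end{equation}
as soon as \(Q\) is so large that \(\Phi(1/Q)=0\).

Below we move the line in \eqref{eq:S} across strips in which the other
factors grow polynomially. This is allowed because \(\widehat\Phi\) is
entire and decays faster than any power in vertical strips.

\subsection{First evaluation of \texorpdfstring{\(S(u)\)}{S(u)}}

\begin{proposition}\label{prop:left}
On the line \(\Re u=-\frac12-2\eps\),
\[
S(u)=R_1(u)\widehat\Phi(1-u)Q^{1-u}+O\left(Q^{1+3\eps}(1+|u|)^A\right).
\]
Here \((1-6u)R_1(u)\) is holomorphic and \(\ll(1+|u|)^A\) in
\(-1\le\Re u\le\frac13\), and \(R_1(0)=C_3\).
\end{proposition}

\begin{proof}
Define a multiplicative function \(a(r)=a(r;s,u)\) by the power series
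\[
\sum_{k\ge0}a(p^k)x^k=\frac{E_p(x^2)}{1-xp^{-1/2+u}}.
\]
Each \(a(r)\) is entire in \(s\) and \(u\). For
\(\Re u=-\frac12-2\eps\) and \(\Re s\ge1+3\eps\), taking absolute
values of all coefficients and setting \(x=p^\eps\) gives the uniform
majorant
\begin{equation}\label{eq:majorant}
\sum_{r\ge1}|a(r)|r^\eps
\le\prod_p\frac{1+4p^{-3/2+2\eps}}{1-p^{-1-\eps}}<\infty.
\end{equation}
Since \(\overline\chi(p)=\chi(p)^2\), inserting \eqref{eq:FE} into
\eqref{eq:Z} yields
\[
Z(s,u)=\gamma(u)\sum_{r\ge1}a(r)F(s+u,r).
\]
By Lemma~\ref{lem:F} and \eqref{eq:majorant}, we may move the line in
\eqref{eq:S} to \(\Re s=1+3\eps\). The only pole crossed is at
\(s=1-u\). This gives the stated formula, with
\[
R_1(u)=c_1\gamma(u)\prod_pU_p(u),\qquad
U_p(u)=1+\theta_p\sum_{k\ge1}a(p^{3k};1-u,u).
\]

Now let \(-1\le\Re u\le\frac13\) and \(s=1-u\). The coefficients of
\(x\) and \(x^2\) in \(E_p(x)\) are \(p^{-2+2u}-p^{-2+u}\) and
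\(p^{-5/2}-p^{-5/2+u}\). Both are \(O(p^{-4/3})\) and vanish at
\(u=0\). Also \(|p^{-1/2+u}|\le2^{-1/6}\). Writing \(z=p^{-3/2+3u}\),
we get \(U_p(u)=1+\theta_pz/(1-z)+O(p^{-4/3})\), that is,
\[
(1-z)U_p(u)=1-(1-\theta_p)z+O\left(p^{-4/3}\right),
\]
with no error term at \(u=0\). As \((1-\theta_p)z\ll p^{-3/2}\), the
product in
\[
R_1(u)=c_1\gamma(u)\zeta\left(\tfrac32-3u\right)
\prod_p\left(1-p^{-3/2+3u}\right)U_p(u)
\]
is holomorphic and bounded in this strip. This proves the continuation
and the growth bound. At \(u=0\) we obtain
\[
R_1(0)=\frac{3r_K\zeta(\frac32)}{4\zeta_K(2)}\prod_{p\ne3}
\frac{\kappa_p}{\theta_p}\left(1-(1-\theta_p)p^{-3/2}\right),
\]
which is \eqref{eq:C3} by \eqref{eq:theta}.
\end{proof}

\subsection{Second evaluation of \texorpdfstring{\(S(u)\)}{S(u)}}

\begin{proposition}\label{prop:right}
On the line \(\Re u=\frac76+2\eps\),
\[
S(u)=R_2(u)\widehat\Phi\left(\tfrac56\right)Q^{5/6}
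+O\left(Q^{1/3+\eps}\right).
\]
Here \(R_2\) is given by \eqref{eq:R2} below, and \((1-6u)R_2(u)\) is
holomorphic and \(\ll(1+|u|)^A\) in \(\Re u\ge-\frac1{12}\).
\end{proposition}

\begin{proof}
For \(p\ne3\) and \(x=\overline\chi(p)\), the Euler factor at \(p\) of
the summand in \eqref{eq:Z} is
\[
\frac{E_p(x)}{1-xp^{-1/2-u}}
=\left(1+\frac x{p^{2s}}\right)-\frac x{p^{2s+u}}
+\sum_{k\ge1}\frac{x^k}{p^{k(1/2+u)}}.
\]
Multiply out, assigning the three terms to the cases \(p\nmid md\),
\(p\mid d\), and \(p\mid m\), and absorbing the factor at \(3\) into
\(m\). Everything converges absolutely, and \eqref{eq:H} gives
\[
Z(s,u)=\sum_{\substack{m,d\ge1\\(d,3m)=1}}
\frac{\mu(d)H(s,md)}{m^{1/2+u}d^{2s+u}},
\]
which is \eqref{eq:idea}. For \(\Re u=\frac76+2\eps\) and
\(\Re s\ge\frac13+\eps\), Lemma~\ref{lem:H} shows that each term, after
multiplication by \(s-\frac56\), is
\[
\ll m^{-1-\eps}d^{-7/6}(1+|s|)^A.
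\]
We may therefore move the line in \eqref{eq:S} to
\(\Re s=\frac13+\eps\). The pole at \(s=\frac56\) gives the stated
formula, with
\[
R_2(u)=\rho_0\sum_{\substack{m,d\ge1\\(d,3m)=1}}
\frac{\mu(d)h(md)}{m^{1/2+u}d^{5/3+u}}=\rho_0\prod_pV_p(u).
\]
The local factors are
\begin{equation}\label{eq:Vp}
V_p(u)=1+\kappa_p\,\frac{p^{-5/6-u}+p^{-3/2-3u}}{1-p^{-3/2-3u}}
-\kappa_pp^{-2-u},
\end{equation}
with the last term omitted when \(p=3\). Since
\(\kappa_p=1+O(p^{-1})\), we have
\(V_p(u)=1+p^{-5/6-u}+O(p^{-5/4})\) for \(\Re u\ge-\frac1{12}\). Hence
the product in
\begin{equation}\label{eq:R2}
R_2(u)=\rho_0\,\zeta\left(\tfrac56+u\right)
\prod_p\left(1-p^{-5/6-u}\right)V_p(u)
\end{equation}
is holomorphic and bounded in that half-plane.
\end{proof}

\subsection{Completion of the proof}

Let \(G(u)=(1-2u)(1-6u)e^{u^2}\). Its zeros cancel the pole of \(S\) at
\(\frac12\) and the poles of \(R_1\) and \(R_2\) at \(\frac16\). By
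\eqref{eq:S0} and Cauchy's formula,
\[
\mathcal M(Q)=\frac1{2\pi i}
\left(\int_{(7/6+2\eps)}-\int_{(-1/2-2\eps)}\right)
S(u)\,Q^{2u/5}G(u)\,\frac{du}u.
\]
Insert Propositions~\ref{prop:right} and~\ref{prop:left}. Their error
terms contribute \(O(Q^{4/5+3\eps})\), because
\[
\tfrac13+\tfrac25\cdot\tfrac76=1-\tfrac25\cdot\tfrac12=\tfrac45.
\]
Move the integral containing \(R_2\) to \(\Re u=-\frac1{12}\), and the
one containing \(R_1\) to \(\Re u=\frac13\). In each case only the pole
at \(u=0\) is crossed, so
\begin{align*}
\frac1{2\pi i}\int_{(7/6+2\eps)}R_2(u)Q^{5/6+2u/5}G(u)\frac{du}u
&=R_2(0)Q^{5/6}+O\left(Q^{4/5}\right),\\
-\frac1{2\pi i}\int_{(-1/2-2\eps)}
R_1(u)\widehat\Phi(1-u)Q^{1-3u/5}G(u)\frac{du}u
&=C_3\widehat\Phi(1)Q+O\left(Q^{4/5}\right).
\end{align*}
As \(\eps\) is arbitrarily small, this proves \eqref{eq:main} with
\(R_2(0)\) in place of \(C_3'\). The assertions about this constant are
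proved in Section~\ref{sec:secondary}.

\begin{remark}\label{rem:lindelof}
The Lindel\"of bound \eqref{eq:lindelof} is the only hypothesis needed.
Indeed, \eqref{eq:RH} was used only to divide \eqref{eq:convexity} by
the zeta factor. Thus Lemma~\ref{lem:H} holds unconditionally for
\(\zeta_K(3s-\frac12)H(s,r)\), with the residue multiplied by
\(\zeta_K(2)\). Now multiply \eqref{eq:Z} by
\[
\zeta_K\left(3s-\tfrac12\right)\big/\zeta_K\left(3s-\tfrac12+u\right),
\]
which does not change \(S(0)\). In Proposition~\ref{prop:right}, the
numerator is kept with \(H\). Every other zeta value that occurs has
argument of real part at least \(\frac32\), so it and its reciprocal
are holomorphic and bounded. The functions \(R_1\) and \(R_2\) acquire
the factors \(\zeta_K(\frac52-3u)/\zeta_K(\frac52-2u)\) and
\(\zeta_K(2)/\zeta_K(2+u)\), both equal to \(1\) at \(u=0\). The rest
of the proof is unchanged.
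\end{remark}

\section{Evaluation and nonvanishing of the secondary term}
\label{sec:secondary}

By \eqref{eq:Vp} and \eqref{eq:theta}, for every prime \(p\), including
\(p=3\),
\[
\left(1-p^{-3/2}\right)V_p(0)
=\kappa_p\left(1+p^{-5/6}+(\theta_p^{-1}-1)(1-p^{-3/2})\right).
\]
Extracting \(\zeta(\frac32)\) from \eqref{eq:R2}, we find that
\(R_2(0)\) is \(\rho_0\zeta(\frac32)\zeta(\frac56)\) times the product
over \(p\) of
\[
\begin{cases}
\kappa_p\left(1-p^{-5/6}\right)
\left(1+p^{-5/6}+2p^{-1}-2p^{-5/2}\right),&p\equiv1\pmod3,\\[2pt]
\kappa_p\left(1-p^{-5/3}\right),&\text{otherwise}.
\end{cases}
\]
This is the constant \(C_3'\) in \eqref{eq:C3prime}. Each displayed
factor is positive and equal to \(1+O(p^{-5/3})\), so the products
converge absolutely to positive limits. Finally, \(\rho_0\) and
\(\zeta(\frac32)\) are positive, while
\[
\zeta(\sigma)=\frac{\sigma}{\sigma-1}
-\sigma\int_1^\infty\{x\}x^{-\sigma-1}\,dx<0\qquad(0<\sigma<1).
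\]
Hence \(C_3'<0\), and Theorem~\ref{thm:main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BY}
S. Baier and M. P. Young, \emph{Mean values with cubic characters},
J. Number Theory \textbf{130} (2010), 879--903.

\bibitem{DDFDS}
C. David, A. de Faveri, A. Dunn, and J. Stucky,
\emph{Non-vanishing for cubic Hecke \(L\)-functions}, arXiv:2410.03048.

\bibitem{DFL}
C. David, A. Florea, and M. Lal\'{\i}n,
\emph{The mean values of cubic \(L\)-functions over function fields},
Algebra Number Theory \textbf{16} (2022), 1259--1326.

\bibitem{GZ}
P. Gao and L. Zhao, \emph{First moment of central values of some
primitive Dirichlet \(L\)-functions with fixed order characters},
arXiv:2308.10602.

\bibitem{Hamdar}
M. H. Hamdar, \emph{Hecke \(L\)-functions away from the central line},
arXiv:2509.06152.

\bibitem{HBP}
D. R. Heath-Brown and S. J. Patterson, \emph{The distribution of Kummer
sums at prime arguments}, J. Reine Angew. Math. \textbf{310} (1979),
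111--130.

\bibitem{Hong}
Z. Hong, \emph{A secondary term in the first moment of primitive cubic
Dirichlet \(L\)-functions}, arXiv:2611.01451.

\bibitem{HongQuartic}
Z. Hong, \emph{A logarithmic secondary term in the first moment of
quartic Dirichlet \(L\)-functions}, arXiv:2612.32735.

\bibitem{Patterson}
S. J. Patterson, \emph{A cubic analogue of the theta series I, II},
J. Reine Angew. Math. \textbf{296} (1977), 125--161 and 217--220.

\bibitem{SST}
A. Shankar, A. S\"odergren, and N. Templier, \emph{Central values of
zeta functions of non-Galois cubic fields}, Invent. Math. \textbf{243}
(2026), 33--116.

\bibitem{Young}
M. P. Young, \emph{The first moment of quadratic Dirichlet
\(L\)-functions}, Acta Arith. \textbf{138} (2009), 73--99.

\end{thebibliography}

\end{document}
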